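\documentclass[a4paper,11pt]{article}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{theorem}{Theorem}

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\disl}{disl}
\DeclareMathOperator{\err}{err}
\newcommand{\locate}{\texttt{Locate}\xspace}
\newcommand{\order}{\texttt{Order}\xspace}
\newcommand{\coarse}{\texttt{CoarseSort}\xspace}
\newcommand{\estimate}{\texttt{Estimate}\xspace}

\title{A Short Proof of Optimal Sorting\\ under Persistent Comparison Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that each comparison among $n$ elements is wrong independently with
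probability $p$, and that asking again gives the same answer. Geissmann, Leucci,
Liu, and Penna proved that, for small $p$, one can compute in $O(n\log n)$ time
an order with \emph{maximum dislocation} $O(\log n)$ and \emph{total
dislocation} $O(n)$, with high probability. We give a short, self-contained
proof of this theorem. It works for every constant $p<1/2$, whereas the best
previous range was $p<1/4$.

The earlier proofs rest on a procedure that repairs an almost sorted sequence by
reusing comparisons at many scales. We avoid this procedure. The maximum
dislocation is bounded by ordering one set of elements through comparisons with
another. The total dislocation is then bounded by applying this result
recursively to blocks whose internal errors are independent of how the blocks
were chosen.
\end{abstract}

\section{Introduction}

We consider sorting with \emph{persistent} errors, as introduced by Braverman
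and Mossel~\cite{BM}. The comparison of each pair of elements is wrong with a
fixed probability $p<1/2$, independently of the other pairs, and its outcome
never changes. The true order cannot be recovered, so an output is judged by the
\emph{dislocations} of its elements, that is, by the distances between their
positions and their true ranks. For $p>0$, no algorithm achieves maximum
dislocation $o(\log n)$ with high probability (w.h.p.), or expected total
dislocation $o(n)$~\cite{GLLP17}.

Geissmann, Leucci, Liu, and Penna~\cite{GLLP19} matched both bounds in optimal
$O(n\log n)$ time for small $p$. Their algorithm, \texttt{RiffleSort}, inserts
batches of elements by noisy binary search and repairs the sequence after each
batch with \texttt{WindowSort}~\cite{GLLP17}. The repair is the hard part of the
proof, because it reuses comparisons that have already shaped the sequence. It
is also what restricts $p$. The extended version~\cite{GLLP25} reaches $p<1/4$
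with a new repair procedure, \texttt{BasketSort}, and leaves the full range
$p<1/2$ open (see Table~\ref{tab}). This raises a question:
\begin{quote}
\emph{Can one sort optimally without repairing an almost sorted sequence?}
\end{quote}
We show that one can, and obtain the following result (Theorem~\ref{thm:main}):
\begin{quote}
\emph{For every constant $p<1/2$, a randomized algorithm with worst-case running
time $O(n\log n)$ achieves maximum dislocation $O(\log n)$ and total dislocation
$O(n)$ with probability $1-O(n^{-4})$.}
\end{quote}
The only results we use without proof are the Chernoff and Hoeffding bounds.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Running time} & \textbf{Total dislocation} & \textbf{Range of $p$} & \textbf{Reference}\\
\hline
$n^{O_p(1)}$ & $O(n)$ w.h.p. & $p<1/2$ & \cite{BM}\\
$O(n^2)$ & $O(n\log n)$ w.h.p. & $p\le 1/20$ & \cite{KPSW}\\
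$\tilde O(n^{3/2})$ & $O(n)$ expected & $p<1/16$ & \cite{GLLP18}\\
$O(n\log n)$ & $O(n)$ w.h.p. & $p<1/16$ & \cite{GLLP19}\\
$O(n\log n)$ & $O(n)$ w.h.p. & $p<1/4$ & \cite{GLLP25}\\
\hline
$O(n\log n)$ & $O(n)$ w.h.p. & $p<1/2$ & \textbf{this work}\\
\hline
\end{tabular}
\caption{Algorithms with maximum dislocation $O(\log n)$ w.h.p.}
\label{tab}
\end{table}

\subsection{Main Intuition and Techniques}

\paragraph{Maximum dislocation}
Let $A$ be a sequence with maximum dislocation $d=\Theta(\log n)$ that was built
without looking at an element $x$. Binary search finds the rank of $x$ in $A$ up
to $O(d)$. Counting the wins of $x$ in a window around that position reduces the
error to $d/16$. Thus a new element can be located \emph{more accurately than
$A$ itself is sorted}. We use $A$ to order a disjoint set of twice its size, and
then we discard $A$. The gain in accuracy pays for the doubling. Since the two
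sets are never merged, there is nothing to repair.

\paragraph{Total dislocation}
In the same way, a small sample lets us order all other elements roughly without
comparing any two of them. We cut this rough order into blocks of
polylogarithmic size. Each block is a fresh instance of the problem, so we
recurse. The sample and the block boundaries add only $O(1/\log n)$ to the
average error, and these terms have a bounded sum over the levels of the
recursion. The blocks are independent, so Hoeffding's inequality turns the bound
in expectation into a high-probability bound.

\subsection{Related works}

The closest works are~\cite{GLLP19,GLLP25}. From them we take the use of random
samples of doubling sizes and two ideas for searching: replacing a repeated
comparison by a comparison with a nearby element, and splitting groups of
positions into residue classes so that ambiguous positions spoil only some of
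the searches. Lemma~\ref{lem:walk} is the backtracking search of Feige,
Raghavan, Peleg, and Upfal~\cite{FRPU}, which we reprove. Counting wins in a
window is the basic step of \texttt{WindowSort}~\cite{GLLP17}. Mao, Weed, and
Rigollet~\cite{MWR} correct such counts using an estimate of $p$ and use fresh
data at each stage, in a model that allows resampling. Recursing on blocks
defined by a sample goes back to samplesort~\cite{FM}. The new steps are the
ordering of disjoint samples without merging, and the recursion that derives the
total dislocation bound from it.

We work in the model of~\cite{GLLP19}, where all pairs have the same error
probability. We do not treat the pair-dependent probabilities of~\cite{GLLP25}
or the derandomized variants in the two papers. Our constants are very large,
and we make no attempt to reduce them.

\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:search} locates one
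element in an almost sorted sequence. Section~\ref{sec:max} bounds the maximum
dislocation, and Section~\ref{sec:main} proves the main theorem.
Section~\ref{sec:unknown} shows that the algorithm only needs an upper bound
on~$p$.

\section{Preliminaries}\label{sec:prelim}

Let $S$ be the input sequence and $n=|S|$. We write $x\prec y$ for the true
order and $x<y$ for the observed outcome. For a set or sequence $A$, let
$\rank(x,A)=|\{y\in A:y\prec x\}|$. For a sequence $A$, let $\pos(x,A)$ be the
number of elements before $x$. The dislocation of $x$ in $A$ is
$|\pos(x,A)-\rank(x,A)|$. The \emph{maximum dislocation} $\disl(A)$ is the
largest of these values, and the \emph{total dislocation} is their sum.

The \emph{gap} of $x,y\in S$ is $|\rank(x,S)-\rank(y,S)|$. An \emph{inversion}
of $A$ is a pair that appears in $A$ in the wrong order. We call $A$
\emph{$g$-sorted} if all its inversions have gap at most $g$. Gaps are measured
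in $S$, even when $A$ contains only some of its elements. Since
\begin{equation}\label{eq:disl}
\pos(x,A)-\rank(x,A)=|\{y\succ x: y\text{ is before }x\}|-|\{y\prec x: y\text{ is after }x\}|,
\end{equation}
a $g$-sorted sequence has maximum dislocation at most $g$. By the same identity,
the total dislocation is at most twice the number of inversions
(cf.~\cite{DG}).

We will compute numerical estimates of ranks and sort by them. This takes
$O(n\log n)$ time and uses no noisy comparisons. Ties are left in their current
order.

\begin{observation}\label{obs:sort}
Sort $S$ by numbers $r(x)$, and let $e(x)=|r(x)-\rank(x,S)|$. The result is
$(2\max_x e(x))$-sorted and has total dislocation at most $8\sum_x e(x)$.
\end{observation}
\begin{proof}
An inversion $\{x,y\}$ has gap at most $e(x)+e(y)\le2\max\{e(x),e(y)\}$. Charge
it to the element with the larger error. Then each $x$ is charged at most
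$4e(x)$ times.
\end{proof}

We use two tail bounds~\cite{Hoeffding}. By \emph{Hoeffding's inequality}, a sum
of independent variables with ranges of lengths $\ell_i$ exceeds its mean by $t$
or more with probability at most $\exp(-2t^2/\sum_i\ell_i^2)$, and likewise for
the lower tail. By the \emph{Chernoff bounds}, if $X$ is the size of the
intersection of a fixed set with a uniformly random subset of given size, then
$\Pr(X\ge2\mu)\le e^{-\mu/3}$ for $\mu\ge\E[X]$, and
$\Pr(X\le\mu/2)\le e^{-\mu/8}$ for $0\le\mu\le\E[X]$.

Throughout, $\log$ is the binary logarithm and
\[
d=\lceil K\log n\rceil,
\]
where $K$ is a sufficiently large constant depending only on $p$. We then fix an
integer $n_0$, large in terms of $K$, so that in particular $d^7\le n^{1/4}$ for
all $n>n_0$. In Sections~\ref{sec:search} and~\ref{sec:max} we assume $n>n_0$.
Drawing a uniform integer from a range takes constant time.\footnote{With fair
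bits only, use rejection sampling and abort after $O(n\log n)$ bits. This adds
$e^{-\Omega(n)}$ to the failure probability.}

\section{Noisy Binary Search}\label{sec:search}

\subsection{Searching with repeatable questions}

We first recall how to search when every repetition of a question gets a new,
independent answer.

\begin{lemma}[\cite{FRPU}]\label{lem:walk}
Let $j\in\{0,\dots,N\}$ be unknown, where $N\le n$. Suppose that questions ``is
$j\ge i$?'', for $1\le i\le N$, are answered wrongly with probability $p$,
independently each time. Then $j$ can be found with probability at least
$1-n^{-5}$. The search always stops after $O(\log n)$ questions and time.
\end{lemma}
\begin{proof}
Consider the infinite tree of intervals with root $[0,N]$ in which an interval
has its two halves as children, except that a singleton has one child, a copy of
itself. All vertices of depth at least $h=\lceil\log(n+1)\rceil$ are singletons.
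We walk for $t=\lceil360\ln n\rceil\ge3h$ steps from the root, keeping the
current path on a stack. In each step, at most three questions tell us whether
$j$ lies in the current interval and, if so, in which child. We move to that
child, or to the parent if $j$ appears to lie outside. Each question is decided
by a majority of constantly many repetitions, so that the step is \emph{correct}
with probability at least $3/4$, whatever happened before. We output the
smallest number in the final interval.

Let $v$ be the vertex of depth $t$ that contains $j$. A correct step decreases
the distance to $v$ by one, and any other step increases it by at most one. By
Hoeffding's inequality, at most $t/3$ steps are incorrect, except with
probability $e^{-t/72}\le n^{-5}$. The final distance to $v$ is then at most
$2t/3\le t-h$, and every vertex this close to $v$ is a copy of $\{j\}$.
\end{proof}

\subsection{The algorithm}

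Given a sequence $A$ and an element $x\notin A$, procedure $\locate(x,A)$
estimates $\rank(x,A)$. Cut $A$ into consecutive \emph{groups} of $2d$ elements,
ignoring an incomplete last group. Divide the groups into five \emph{classes}
according to their index modulo $5$.
\begin{enumerate}
\item For each class, run the search of Lemma~\ref{lem:walk}, with $N$ the
number of groups in the class. If the $k$-th question is ``is $j\ge i$?'',
answer yes exactly when $y<x$, where $y$ is the $k$-th element of the $i$-th
group of the class. This element exists because $K$ is large. Let $z$ be $10d$
times the median of the five outputs.
\item Let $W$ be the set of elements of $A$ at positions in $[z-11d,z+11d)$, and
let $V$ be the number of $y\in W$ with $y<x$. Return
\begin{equation}\label{eq:count}
r_z=\max\{0,z-11d\}+\frac{V-p|W|}{1-2p}.
\end{equation}
\end{enumerate}
The groups need not be built explicitly, so this takes $O(\log n)$ time on every
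input.

\subsection{Analysis}

\begin{theorem}\label{thm:locate}
Fix a sequence $A$ with $|A|\le n$ and $\disl(A)\le d$, and an element
$x\notin A$. With probability at least $1-6n^{-5}$, $\locate(x,A)$ differs from
$\rank(x,A)$ by less than $d/16$.
\end{theorem}
\begin{proof}
Let $\rho=\rank(x,A)$ and $J=[\rho-d,\rho+d)$. Positions to the left of $J$ hold
elements $y\prec x$, and positions to the right of $J$ hold elements $y\succ x$.
At most two groups meet $J$, so we can fix three classes that avoid it.

Consider one of them, and let $j$ be the number of its groups to the left of
$J$. Each question uses a new element, so the answers are exactly as in
Lemma~\ref{lem:walk}. The $i$-th group of the class lies within positions
$[10d(i-1),10di)$. The $j$-th group (if $j>0$) is to the left of $J$, and the
$(j+1)$-th is to the right of $J$ or does not fit in $A$. Hence
$|10dj-\rho|\le10d$. If all three searches succeed, the median satisfies the
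same bound. So $|z-\rho|\le10d$, except with probability $3n^{-5}$.

Now fix any multiple $z$ of $10d$ with $|z-\rho|\le10d$; there are at most
three. The interval $[z-11d,z+11d)$ contains $J$. Therefore exactly
$s=\rho-\max\{0,z-11d\}$ elements of $W$ are truly smaller than $x$. Thus
$\E[V]=p|W|+(1-2p)s$, that is, $\E[r_z]=\rho$. As $|W|\le22d$, Hoeffding's
inequality gives
\begin{equation}\label{eq:tail}
\Pr(|r_z-\rho|\ge d/20)\le2\exp\bigl(-(1-2p)^2d/4400\bigr)\le n^{-5}.
\end{equation}
A union bound over the three values of $z$ completes the proof. In particular,
the two steps of \locate need not be independent.
\end{proof}

\section{Optimal Maximum Dislocation}\label{sec:max}

\subsection{The algorithm}

Assume that $S$ has been shuffled uniformly at random. Let $B$ and $R$ be
disjoint nonempty subsequences occupying prescribed positions of the shuffled
sequence, with $|R|$ a power of two. Algorithm~\ref{alg:order} orders $B$ with
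the help of the \emph{sample} $R$.

\begin{algorithm}[ht]
\lIf{$2|R|\le d$}{\Return $B$}
Split $R$ into its first half $R'$ and its second half $A$\;
$A'\gets\order(A,R')$\;
\Return $B$ sorted by the values $\locate(x,A')$, $x\in B$\;
\caption{$\order(B,R)$}\label{alg:order}
\end{algorithm}

Every comparison made by $\order(B,R)$ involves an element of $R$. The sample
halves in each recursive call, so the running time is $O((|B|+|R|)\log n)$.

To order all of $S$, procedure $\coarse(S)$ lets three parts take turns in
supplying the sample. Cut the shuffled sequence into parts $X_0,X_1,X_2$ of size
at least $\lfloor n/3\rfloor$, with indices taken modulo $3$. Let $R_i$ be the
longest prefix of $X_i$ whose length is a power of two not exceeding $n/3$.
Compute $Q_i=\order(X_i\cup X_{i+1},R_{i+2})$ for $i=0,1,2$. For $x\in X_i$, set
\[
r(x)=\pos(x,Q_i)+|\{y\in X_{i-1}: y\text{ is before }x\text{ in }Q_{i-1}\}|,
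\]
and return $S$ sorted by $r$. This takes $O(n\log n)$ time.

\subsection{Analysis}

\begin{lemma}\label{lem:order}
Let $m=|R|$ and $g=dn/(2m)$. The sequence $\order(B,R)$ is $g$-sorted, except
with probability at most $7(|B|+m)n^{-5}\le7n^{-4}$.
\end{lemma}
\begin{proof}
We use induction on $m$. If $2m\le d$, then $g\ge n$ and there is nothing to
prove. Otherwise $A'$ is $2g$-sorted, except with probability $7mn^{-5}$.

The set $A$ is a uniformly random subset of $S$ of size $m/2$. An interval of
$k$ consecutive ranks of $S$ therefore contains $kd/(4g)$ elements of $A$ in
expectation. By the Chernoff bounds, except with probability
$2n^2e^{-d/32}\le n^{-5}$,
\begin{itemize}
\item[(i)] every interval of at most $2g$ ranks contains at most $d$ elements of $A$;
\item[(ii)] every interval of at least $g$ ranks contains at least $d/8$ elements of $A$.
\end{itemize}
Condition on the shuffle and on the errors within $R$, and suppose that $A'$ is
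$2g$-sorted and that (i) and (ii) hold. By (i), both terms on the right of
\eqref{eq:disl} are at most $d$ in $A'$, so $\disl(A')\le d$. The sequence $A'$
is now fixed, and the errors between $B$ and $A$ are unaffected by the
conditioning. By Theorem~\ref{thm:locate}, every $x\in B$ is located with error
less than $d/16$, except with probability $6|B|n^{-5}$.

If $x\prec y$ are elements of $B$ with gap larger than $g$, then
$\rank(y,A)-\rank(x,A)\ge d/8$ by (ii). So $x$ receives the smaller value and is
placed before $y$. The failure probabilities sum to
$(7m+1+6|B|)n^{-5}\le7(|B|+m)n^{-5}$.
\end{proof}

\begin{theorem}\label{thm:coarse}
$\coarse(S)$ is $6d$-sorted with probability at least $1-21n^{-4}$.
\end{theorem}
\begin{proof}
Since $|R_i|>n/6$, Lemma~\ref{lem:order} shows that all three sequences $Q_i$
are $3d$-sorted with the stated probability. In $r(x)$, exactly one of them
decides whether a given $y\ne x$ is counted. If the gap of $x$ and $y$ exceeds
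$3d$, then $y$ is counted if and only if $y\prec x$. Hence
$|r(x)-\rank(x,S)|\le3d$, and Observation~\ref{obs:sort} applies.
\end{proof}

\section{Optimal Sorting Algorithm}\label{sec:main}

\subsection{The algorithm}

Algorithm~\ref{alg:estimate} computes rank estimates $r(x)$ whose average error
is constant. Each recursive call treats its block as the whole input, with its
own values of $n$ and $d$ and its own random choices.

\begin{algorithm}[ht]
\lIf{$n\le n_0$}{\Return $r(\cdot)=\pos(\cdot,S)$}
Shuffle $S$ uniformly at random, and let $P\gets\coarse(S)$\;
$R\gets$ the longest prefix of $S$ whose length is a power of two not exceeding $n/d^2$\;
$Q\gets\order(S\setminus R,R)$\;
Cut $Q$ into consecutive \emph{blocks} of $d^7$ elements (the last may be shorter)\;
\lForEach{$x\in R$}{$r(x)\gets\pos(x,P)$}
\ForEach{block $C$}{
  $r_C\gets\estimate(C)$\;
  $a_C\gets$ the number of elements in earlier blocks\;
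  \lForEach{$x\in C$}{$r(x)\gets|\{y\in R:y\text{ is before }x\text{ in }P\}|+a_C+r_C(x)$}
}
\Return $r$\;
\caption{$\estimate(S)$}\label{alg:estimate}
\end{algorithm}

The sorting algorithm returns $S$ unchanged if $n\le n_0$. Otherwise it runs
$\estimate(S)$ and keeps the sequence $P$ of the top-level call. It moves each
$r(x)$ to the nearest point of the interval
\[
I_x=[\pos(x,P)-6d,\ \pos(x,P)+6d],
\]
and returns $S$ sorted by the resulting values.

\subsection{Analysis}

\begin{lemma}\label{lem:time}
The sorting algorithm takes $O(n\log n)$ time in the worst case.
\end{lemma}
\begin{proof}
Apart from its recursive calls, \estimate spends $O(k\log 2k)$ time on $k$
elements. The calls at depth $i$ have disjoint inputs of size at most
$n^{4^{-i}}$. Those that are not base cases thus cost $O(4^{-i}n\log n)$
together, and we sum over $i$. All base cases together cost $O(n)$.
\end{proof}

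Let $\err(S)=\sum_{x\in S}|r(x)-\rank(x,S)|$ for the estimates returned by
$\estimate(S)$, and define $\err(C)$ in the same way from $r_C$ and
$\rank(\cdot,C)$. By induction the estimates lie in $[0,n-1]$, so
$\err(S)\le n^2$ always holds.

A call with $n>n_0$ is \emph{good} if $P$ is $6d$-sorted and $Q$ is
$d^3$-sorted. Since $|R|>n/(2d^2)$, Lemma~\ref{lem:order} and
Theorem~\ref{thm:coarse} show that a call is good with probability at least
$1-28n^{-4}$.

\begin{lemma}\label{lem:level}
In a good call, $\err(S)\le\sum_C\err(C)+26n/d$.
\end{lemma}
\begin{proof}
Each element of $R$ has error at most $6d$. For $x$ in a block $C$, we have
\[
\rank(x,S)=\rank(x,R)+\rank(x,Q\setminus C)+\rank(x,C),
\]
and we compare these three terms with the three terms of $r(x)$.

The first terms differ by at most the number of inversions of $P$ between $x$
and $R$. Each element of $R$ is in at most $12d$ inversions of $P$. So the
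elements of $R$ and the first terms contribute at most $18d|R|\le18n/d$ in
total.

The second terms differ by at most the number of inversions of $Q$ between $x$
and other blocks. As $\disl(Q)\le d^3$, the positions of an inverted pair differ
by at most $2d^3$. Hence at most $4d^6$ inversions straddle each of the at most
$n/d^7$ block boundaries. Each inversion affects two elements, which gives at
most $8n/d$ in total.

The third terms contribute $\sum_C\err(C)$.
\end{proof}

The next observation is the reason for cutting $Q$, rather than the more
accurate $P$, into blocks.

\begin{observation}\label{obs:fresh}
Condition on the shuffle of $S$ and on the errors of all pairs that meet $R$.
Then the blocks are fixed, and the calls $\estimate(C)$ are independent runs on
fixed inputs in the original error model.
\end{observation}

Indeed, $Q$ is determined by what we condition on, while $\estimate(C)$ depends
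only on its own random choices and on the errors within $C$. The comparisons
made for $P$ influence neither the blocks nor these calls. We will never
condition on a call being good.

\begin{lemma}\label{lem:mean}
For every fixed input of size $n\ge1$,
$\E[\err(S)]\le\bigl(n_0+1-\frac1{\log 2n}\bigr)n$.
\end{lemma}
\begin{proof}
We use induction on $n$. For $n\le n_0$ we have $\err(S)\le n^2\le n_0n$. For
$n>n_0$, each block has $|C|\le n^{1/4}$, so $\log 2|C|\le\frac12\log2n$. By
Observation~\ref{obs:fresh} and the induction hypothesis,
\[
\E\Bigl[\sum_C\err(C)\Bigr]\le\Bigl(n_0+1-\frac2{\log2n}\Bigr)n.
\]
By Lemma~\ref{lem:level} and $\err(S)\le n^2$, the expectation of $\err(S)$
exceeds the left-hand side by at most
$26n/d+28n^{-4}\cdot n^2\le27n/d\le n/\log2n$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
For every constant $p<1/2$, a randomized algorithm sorts $n$ elements subject to
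persistent comparison errors in $O(n\log n)$ worst-case time so that, with
probability $1-O(n^{-4})$, the maximum dislocation is $O(\log n)$ and the total
dislocation is $O(n)$.
\end{theorem}
\begin{proof}
The running time is given by Lemma~\ref{lem:time}. Let $n>n_0$. Under the
conditioning of Observation~\ref{obs:fresh}, the variables
$\err(C)\in[0,|C|^2]$ are independent. By Lemma~\ref{lem:mean}, their sum has
mean at most $(n_0+1)n$. Since $\sum_C|C|^4\le n^{7/4}$, Hoeffding's inequality
gives
\[
\Pr\Bigl(\sum_C\err(C)\ge(n_0+2)n\Bigr)\le\exp(-2n^{1/4}).
\]
By a union bound, with probability $1-O(n^{-4})$ this event does not occur and
the top-level call is good. Lemma~\ref{lem:level} then gives
$\err(S)\le(n_0+3)n$.

Moreover, $\disl(P)\le6d$ implies $\rank(x,S)\in I_x$ for all $x$. So moving
$r(x)$ into $I_x$ does not increase its error, and leaves that error at most
$12d$. By Observation~\ref{obs:sort}, the output has maximum dislocation at most
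$24d$ and total dislocation at most $8(n_0+3)n$.
\end{proof}

\section{Unknown Error Probability}\label{sec:unknown}

Theorem~\ref{thm:main} still holds if the algorithm is only given a bound
$p_0<1/2$ with $p\le p_0$. The constants chosen for $p_0$ work for every smaller
$p$, and the exact value of $p$ is used only in~\eqref{eq:count}. Suppose that
we use there a fixed number $q\in[0,p_0]$ with
$|q-p|\le\varepsilon=(1-2p_0)^2/2000$. The derivative of $(V-q|W|)/(1-2q)$ with
respect to $q$ is $(2V-|W|)/(1-2q)^2$, so $r_z$ changes by at most
$22d/2000<d/80$. As $d/20+d/80=d/16$, Theorem~\ref{thm:locate} still follows
from~\eqref{eq:tail}, and the rest of the proof is unchanged.

To find such a $q$, we count cyclic triples, a classical measure of
inconsistency~\cite{KS}. The outcomes on three elements form a cycle with
probability $p(1-p)^2+p^2(1-p)=p(1-p)$. So the fraction $\varphi$ of cycles
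among $\lfloor n/3\rfloor$ random disjoint triples is within
$\delta=\varepsilon(1-2p_0)/3$ of $p(1-p)$, except with probability
$e^{-\Omega(n)}$. Fix a finite set of rationals in $[0,p_0]$ that comes within
$\delta$ of every point of this interval, and pick from it the $q$ that
minimizes $|q(1-q)-\varphi|$. Then $|q(1-q)-p(1-p)|\le3\delta$, and hence
$|q-p|\le\varepsilon$. We use this $q$ in all calls. Although $q$ depends on the
errors, it has only constantly many possible values, so a union bound over those
within $\varepsilon$ of $p$ preserves the success probability $1-O(n^{-4})$.
Since $q$ is rational, this version needs only integer arithmetic on
$O(\log n)$-bit numbers.

\end{document}
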